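\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Commitment Capacity of Gaussian Unfair Noisy Channels With and Without a Full-Duplex Jamming Receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the commitment capacity of the Gaussian unfair noisy channel. Its noise variance lies in an interval $[\gamma^2,\delta^2]$, is unknown to honest parties, and can be chosen by a dishonest one. The earlier results were a lower bound and a zero-capacity condition at unlimited power. We prove that, when the honest committer has power $P$, the capacity is
$\big[\frac12\log(1+\frac{P}{\delta^2-\gamma^2})-\frac12\log(1+\frac{P}{\gamma^2})\big]^+$.
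We then let the receiver work in full-duplex (FD) mode and emit a jamming signal known only to itself. Jamming of any positive power, however small, adds exactly $\big[\frac12\log\frac{\gamma^2}{\delta^2-\gamma^2}\big]^+$ when the two links have the same parameters. Both results are extended to multi-antenna terminals, where the capacity without jamming equals the secrecy capacity of a multi-antenna wiretap channel. The converse allows arbitrary interaction during the commit phase. It also removes the restriction on protocols under which the capacity of the binary unfair noisy channel was originally derived.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{ommitment} is the digital counterpart of a sealed envelope. Alice fixes a message and reveals it later. Bob must learn nothing in the meantime, and Alice must be unable to change her mind. The primitive underlies coin flipping \cite{Blum}, zero-knowledge proofs and sealed-bid auctions. Noiseless communication cannot provide it against parties with unlimited computing power, but a noisy channel can \cite{CK}. The largest number of committed bits per channel use is the \emph{commitment capacity}. It was found for discrete memoryless channels in \cite{WNI}, and it is infinite for the Gaussian channel \cite{NBSI}.

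These results require the noise level to be known and beyond the control of the parties. A cheater on a wireless link, however, can use a better front end than it admits. Damg{\aa}rd, Kilian and Salvail \cite{DKS} modeled this by the binary \emph{unfair noisy channel} (UNC), whose error rate a dishonest party may set within a given interval. Cr\'epeau, Dowsley and Nascimento \cite{CDN} computed its commitment capacity, with a converse restricted to protocols whose public messages are independent of the channel output given the input. A one-sided binary variant is solved in \cite{REC}, and a model with unstructured noise is studied in \cite{WHT}.

The Gaussian UNC, with noise variance in $[\gamma^2,\delta^2]$, was studied by Budkuley, Joshi, Mamindlapally and Yadav \cite{GUNC}, which is the work closest to ours. With $E\triangleq\delta^2-\gamma^2$ and transmit power $P$, they achieved the rate
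\begin{equation}\label{old}
\Big[\tfrac12\log\frac{P}{E}-\tfrac12\log\Big(1+\frac{P}{\gamma^2}\Big)\Big]^+,
\end{equation}
and they showed that the capacity is zero for $\delta^2\ge2\gamma^2$ when the power is unconstrained. This leaves the capacity open whenever $\gamma^2<\delta^2<2\gamma^2$. For $P\gamma^2/(P+\gamma^2)\le E<\gamma^2$, it even leaves open whether any positive rate is possible.

Our model of a jamming receiver comes from physical-layer security. Zheng, Wang, Yang and Lee \cite{ZWYL}, following point-to-point work such as \cite{LGCX}, protect a network with full-duplex (FD) receivers that radiate jamming signals and keep those signals out of their own reception. The same waveform is then noise to other nodes and harmless to the node that made it. In \cite{ZWYL} this asymmetry is directed at an eavesdropper. Commitment has no eavesdropper, but a similar asymmetry between the two parties turns out to determine its capacity.

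\subsection{Our Work and Contributions}

We use self-known jamming in two ways. In the protocols, Bob jams Alice, and Alice commits by means of the noisy waveform that she hears. At opening time Bob subtracts a suitably scaled copy of his jamming signal and checks the power of what remains. In the converse, a dishonest party lowers the channel noise and replaces the missing part with jamming of its own. This is invisible to the honest party, and it gives the cheater an observation from the interior of the channel. We obtain the following results.

\begin{itemize}
\item We find the capacity of the Gaussian UNC at every power (Theorem~\ref{th:sa}). It strictly exceeds \eqref{old} whenever $\delta^2<2\gamma^2$. We also find it when a cheating committer has limited power (Proposition~\ref{pr:power}).
\item We find the capacity with an FD jamming receiver. The gain does not depend on the jamming power, provided that this power is positive. With identical links, the capacity is at least doubled.
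\item We solve the multi-antenna versions of both problems (Theorem~\ref{th:ma}).
\item We prove a converse for arbitrary interactive commit phases (Theorem~\ref{th:conv}). As a consequence, the formula of \cite{CDN} holds without its restriction.
\end{itemize}

Several tools are borrowed. The two-stage hash challenge, and the emulation of a noisier channel by local noise, are due to \cite{DKS}. That a noisy copy of the input determines the committed message is the starting point of the converse in \cite{CDN}. Commitment from correlated observations appears in \cite{IMNW}. Our tracking of a conditional mutual information follows the secret-key converses of \cite{Maurer,AC}. Scaling a received signal before a distance test is familiar from lattice decoding \cite{EZ}. The multi-antenna converse uses channel enhancement as in \cite{LS,BLPS}.

\subsection{Organization and Notations}

Section II sets up the channel and the security requirements. Sections III and IV treat single-antenna and multi-antenna terminals, and Section V concludes. The longer proofs are in the Appendix.

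\emph{Notations}: Signals are real, logarithms are to base 2, and $[x]^+=\max(x,0)$. Matrices are in bold, and $\preceq$ is the positive semidefinite order. In a sum, $\mathcal N(\bm\Sigma)$ stands for a fresh, independent, zero-mean Gaussian vector with covariance $\bm\Sigma$. A tilde marks a quantity of the link from Bob to Alice. Table~\ref{tab:sym} collects the main symbols.

\begin{table}[h]
\caption{Main Symbols}\label{tab:sym}
\centering
\begin{tabular}{c|l}
\hline
$\bm\Gamma$, $\bm\Delta$ ($\gamma^2$, $\delta^2$) & Smallest and largest noise covariance (variance)\\
$\bm E=\bm\Delta-\bm\Gamma$ ($E$) & Elasticity of a link\\
$P$, $\tilde P$ & Alice's transmit power and Bob's jamming power\\
$N$, $\tilde N$ & Dimensions of the forward and reverse links\\
$\mathcal M$, $\mathcal C$ & Message set and commitment capacity\\
\hline
\end{tabular}
\end{table}

\section{System Model}

In slot $t=1,\dots,n$, Alice sends $x_t\in\mathbb R^N$ and Bob sends $\tilde x_t\in\mathbb R^{\tilde N}$. After each has removed its own signal, Bob and Alice respectively receive
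\begin{equation}
y_t=x_t+\mathcal N(\bm\Sigma_t),\qquad
\tilde y_t=\tilde x_t+\mathcal N(\tilde{\bm\Sigma}_t).
\end{equation}
We call these the \emph{forward} and \emph{reverse} links. A known invertible channel matrix can be absorbed into the noise covariance. The covariances satisfy
\begin{equation}\label{range}
\bm\Gamma\preceq\bm\Sigma_t\preceq\bm\Delta,\qquad
\tilde{\bm\Gamma}\preceq\tilde{\bm\Sigma}_t\preceq\tilde{\bm\Delta},
\end{equation}
where $\bm\Gamma$, $\tilde{\bm\Gamma}$, $\bm E\triangleq\bm\Delta-\bm\Gamma$ and $\tilde{\bm E}\triangleq\tilde{\bm\Delta}-\tilde{\bm\Gamma}$ are positive definite.

When both parties are honest, the covariances form an arbitrary unknown sequence obeying \eqref{range}. A dishonest party chooses them on both links, slot by slot, on the basis of its view. Honest inputs always satisfy
\[
\sum_t\|x_t\|^2\le nP,\qquad \sum_t\|\tilde x_t\|^2\le n\tilde P.
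\]
A dishonest party has no power limit, except in Proposition~\ref{pr:power}. The parties have private randomness and may exchange finitely many messages over an authenticated noiseless channel before, between and after the slots. The case $\tilde P=0$ is the half-duplex (HD) channel, that is, the ordinary Gaussian UNC.

Noise with covariance $\bm\Sigma_t$ is the sum $\mathcal N(\bm\Gamma)+\mathcal N(\bm\Sigma_t-\bm\Gamma)$. A cheater can generate the second term itself, before transmitting or after receiving. When proving security, we may therefore assume that a cheater always selects $\bm\Gamma$ and $\tilde{\bm\Gamma}$.

\subsection{Commitment and Performance Metrics}

Alice holds a message $m\in\mathcal M$. The \emph{commit phase} is any interactive protocol using the resources above. To \emph{open}, Alice sends $m$ and a witness. Bob accepts or rejects as a function of this pair and his view. A protocol is \emph{$\epsilon$-secure} if it has three properties.

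\begin{enumerate}
\item \emph{Soundness}: if both parties are honest, Bob accepts with probability at least $1-\epsilon$, for all $m$ and all admissible covariances.
\item \emph{Concealment}: for every strategy of Bob, his views of the commit phase under any two messages are within total variation distance $\epsilon$.
\item \emph{Binding}: for every strategy of Alice that ends the commit phase by producing two openings, the probability that their messages differ and Bob would accept both is at most $\epsilon$.\footnote{Alice may choose the two messages adaptively. If they had to be fixed in advance, she could commit to a short hash of her message, with the hash function chosen by Bob, and the rate would be unbounded.}
\end{enumerate}

A rate $R$ is achievable if there are $\epsilon_n$-secure protocols with $\epsilon_n\to0$ and $\liminf\frac1n\log|\mathcal M|\ge R$. The capacity $\mathcal C$ is the supremum of the achievable rates. Our results are unchanged if concealment is measured by mutual information. The protocols have exponentially small $\epsilon_n$, and the converse uses only a bound on the mutual information for a uniform message.

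We treat single-antenna terminals first because their capacity has a closed form. With several antennas, a link can be useful in some directions and useless in others, which calls for an additional argument. The general tools are stated in Section III for any dimension.

\section{Single-Antenna Terminals}

Here $N=\tilde N=1$. The variance ranges are $[\gamma^2,\delta^2]$ and $[\tilde\gamma^2,\tilde\delta^2]$, with elasticities $E$ and $\tilde E$.

\subsection{Achievable Rates}

In our protocols Alice hashes a private vector, and Bob later compares that vector with one of his own. The next theorem reduces the design to three covariance calculations.

\begin{theorem}\label{th:ach}
Let the honest parties transmit i.i.d.\ zero-mean Gaussian vectors, drawn in advance, whose mean powers are strictly below the limits. A party with zero power stays silent. Let Alice compute $a_t\in\mathbb R^d$, and Bob $b_t\in\mathbb R^d$, by fixed linear maps of what they send and receive in slot $t$. Suppose that positive definite matrices $\bm\Lambda$ and $\bm\Omega$ satisfy the following conditions.
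\begin{itemize}
\item[(C1)] If both parties are honest, the covariance of $a_t-b_t$ is at most $\bm I+\bm\Lambda$.
\item[(C2)] Given the view of a dishonest Alice, $b_1,\dots,b_n$ are independent Gaussian vectors with covariance $\bm\Lambda$.
\item[(C3)] Given the view of a dishonest Bob, $a_1,\dots,a_n$ are independent Gaussian vectors with covariance $\bm\Omega$.
\end{itemize}
Then every rate below $\frac12\log\det\bm\Omega$ is achievable with exponentially small $\epsilon_n$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

By (C2), a cheating Alice must spend $\bm\Lambda$ of the tolerance in (C1) on noise that she cannot predict. This leaves her one unit of variance per dimension, whereas Bob's uncertainty is $\bm\Omega$.

\begin{corollary}\label{co:fwd}
For $P>0$, the forward link achieves every rate below $\frac12\log\frac{1+P/E}{1+P/\gamma^2}$.
\end{corollary}
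\begin{IEEEproof}
Let $x_t$ have variance $p\in(0,P)$. Put $\kappa=1/p+1/E$, $a_t=\sqrt\kappa\,x_t$ and $b_t=y_t/(E\sqrt\kappa)$. With $z_t=y_t-x_t$, we have $a_t-b_t=(x_t/p-z_t/E)/\sqrt\kappa$. Its variance is at most
\[
\frac{1/p+\delta^2/E^2}{\kappa}=1+\frac{\gamma^2}{E^2\kappa}.
\]
So (C1) and (C2) hold with $\Lambda=\gamma^2/(E^2\kappa)$. A dishonest Bob is left with variance $(1/p+1/\gamma^2)^{-1}$ in $x_t$. Hence $\Omega=(1+p/E)/(1+p/\gamma^2)$. Let $p\uparrow P$.
\end{IEEEproof}

In effect, Bob compares $x_t$ with $\frac{p}{p+E}y_t$. The factor is the minimum mean square error (MMSE) coefficient for the noise that a cheater could inject, and it does not involve the actual noise level.

\begin{corollary}\label{co:rev}
For every $\tilde P>0$, the reverse link achieves every rate below $\frac12\log(\tilde\gamma^2/\tilde E)$.
\end{corollary}
\begin{IEEEproof}
Let Bob jam with variance $p\in(0,\tilde P)$, and put
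\begin{equation}\label{overcancel}
a_t=\frac{\tilde y_t}{\sqrt{\tilde E}},\qquad
b_t=\Big(1+\frac{\tilde\gamma^2}{p}\Big)\frac{\tilde x_t}{\sqrt{\tilde E}},\qquad
\Lambda=\frac{\tilde\gamma^2+\tilde\gamma^4/p}{\tilde E}.
\end{equation}
The variance of $a_t-b_t$ is at most $(\tilde\delta^2+\tilde\gamma^4/p)/\tilde E=1+\Lambda$. A dishonest Alice is left with variance $p\tilde\gamma^2/(p+\tilde\gamma^2)$ in $\tilde x_t$, and hence with variance $\Lambda$ in $b_t$. Whatever Bob sends, $\tilde y_t$ contains noise of variance $\tilde\gamma^2$ that he never sees. Thus $\Omega=\tilde\gamma^2/\tilde E$.
\end{IEEEproof}

Bob deliberately over-cancels his jamming signal in \eqref{overcancel}. This makes a cheating Alice's estimate of $b_t$ equal to her own scaled observation, for every $p$. Weaker jamming therefore requires longer blocks but costs no rate.

\subsection{Upper Bound}

We now formalize the observations that cheaters gain by self-jamming. The definition applies to any memoryless unfair link.

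A \emph{splitting} of the forward link is a Markov chain $x\to U\to V\to y$ of fixed kernels with three properties.
\begin{itemize}
\item Its end-to-end law is admissible for honest parties.
\item A dishonest Alice can draw $U$ from $x$ herself, and then drive the link so that $y$ has its prescribed law given $U$.
\item A dishonest Bob can obtain from the link an observation with the law of $V$ given $x$. He can then draw $y$ from it himself.
\end{itemize}
A splitting of the reverse link is a chain $\tilde x\to\tilde V\to\tilde U\to\tilde y$ with the roles exchanged. Thus Bob draws $\tilde V$ and Alice obtains $\tilde U$.

\begin{theorem}\label{th:conv}
Given splittings of the two links, every $\epsilon$-secure protocol satisfies
\begin{equation}\label{conv}
(1-4\epsilon)\log|\mathcal M|\le 2+\sum_{t=1}^n\Big(I(x_t;U_t\mid V_t)+I(\tilde y_t;\tilde U_t\mid\tilde V_t)\Big).
\end{equation}
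The right side is evaluated for an honest run over the two chains with a uniform message.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

The two cheaters never act in the same execution, so we are free to couple their observations. Placing them on one chain is what makes Bob's feedback harmless in the proof.

To evaluate \eqref{conv}, let $\lambda_1,\dots,\lambda_{\tilde N}$ be the eigenvalues of $\tilde{\bm E}^{-1}\tilde{\bm\Gamma}$, and define
\begin{equation}\label{Cj}
\tilde{\mathcal C}\triangleq
\begin{cases}\frac12\sum_{i}[\log\lambda_i]^+,&\tilde P>0,\\ 0,&\tilde P=0.\end{cases}
\end{equation}

\begin{lemma}\label{le:gauss}
Consider an $\epsilon$-secure protocol, run honestly with a uniform message and noise covariances $\bm\Delta$ and $\tilde{\bm\Delta}$. Let $\bm S\succeq\frac1n\sum_t\mathbb E[x_tx_t^\top]$. Let $\bm\Theta$ be positive definite, with $\bm\Theta\preceq\bm E$ and $\bm\Theta\preceq\bm\Gamma$. Then
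\begin{equation}\label{gauss}
(1-4\epsilon)\log|\mathcal M|\le2+\frac n2\log\frac{\det(\bm I+\bm S\bm\Theta^{-1})}{\det(\bm I+\bm S\bm\Gamma^{-1})}+n\tilde{\mathcal C}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

Theorem~\ref{th:conv} also applies to the binary UNC, whose error rate lies in $[\gamma,\delta]\subset(0,\frac12)$. Let $h_2$ be the binary entropy function and $\theta=(\delta-\gamma)/(1-2\gamma)$.

\begin{corollary}\label{co:bin}
With arbitrary noiseless interaction in the commit phase, the capacity of the binary UNC is $[h_2(\gamma)-h_2(\theta)]^+$.
\end{corollary}
\begin{IEEEproof}
The protocol of \cite{CDN} achieves every rate below $h_2(\gamma)-h_2(\theta)$. For the converse, use a chain of binary symmetric channels. Give $U$ and $V$ the error rates $\theta'=\min(\theta,\gamma)$ and $\gamma$ relative to $x$, and give $y$ the error rate $\theta$ relative to $V$. Each cheater realizes its part by selecting the error rate $\gamma$ and flipping bits locally. Since $H(V)\ge H(U)$,
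\[
I(x;U\mid V)=I(x;U)-I(x;V)\le h_2(\gamma)-h_2(\theta').
\]
Now apply Theorem~\ref{th:conv} with no reverse link.
\end{IEEEproof}

\subsection{Commitment Capacity}

\begin{theorem}\label{th:sa}
For single-antenna terminals,
\begin{equation}\label{sa}
\mathcal C=\Big[\frac12\log\frac{1+P/E}{1+P/\gamma^2}\Big]^+
+\mathbf 1\{\tilde P>0\}\Big[\frac12\log\frac{\tilde\gamma^2}{\tilde E}\Big]^+.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Use the links whose terms in \eqref{sa} are positive, and stack the variables of Corollaries~\ref{co:fwd} and~\ref{co:rev}. An honest party's inputs do not depend on what it receives. Hence a cheater learns nothing about the noise on its outgoing link, and its own adaptive inputs tell it nothing further about the incoming link. Conditions (C1)--(C3) therefore hold with diagonal $\bm\Lambda$ and $\bm\Omega$, and the rates add.

For the converse, apply Lemma~\ref{le:gauss} with $S=P$ and $\Theta=\min(E,\gamma^2)$. Divide by $n$ and let $n\to\infty$.
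\end{IEEEproof}

The first term of \eqref{sa} is the secrecy capacity of a Gaussian wiretap channel \cite{LH} with noise variance $E$ at the receiver and $\gamma^2$ at the eavesdropper. It is positive exactly when $\delta^2<2\gamma^2$, for every $P>0$. For identical links, the second term is the limit of the first as $P\to\infty$. Thus arbitrarily weak jamming by Bob is worth as much as unlimited power at Alice. Table~\ref{tab:num} gives an example.

\begin{table}[h]
\caption{Bits per Slot for $\gamma^2=1$ and $\delta^2=1.5$ on Both Links}\label{tab:num}
\centering
\begin{tabular}{l|cccc}
\hline
$P$ & $0.1$ & $1$ & $10$ & $\to\infty$\\
\hline
Earlier rate \eqref{old} & 0 & 0 & 0.431 & 0.5\\
HD capacity & 0.063 & 0.292 & 0.466 & 0.5\\
FD capacity, any $\tilde P>0$ & 0.563 & 0.792 & 0.966 & 1\\
\hline
\end{tabular}
\end{table}

Self-jamming costs a cheating Alice power. If her power is also limited, the capacity changes as follows.

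\begin{proposition}\label{pr:power}
Let $\tilde P=0$ and $P>0$, and suppose that a dishonest Alice must satisfy $\sum_tx_t^2\le nP'$ for some $P'\ge P$. If $P'>P$, the capacity is the first term of \eqref{sa} with $E$ replaced by $E'=\min(E,P'-P)$. If $P'=P$, the capacity is infinite.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:power}.
\end{IEEEproof}

So the elasticity hurts only to the extent that the committer has spare power with which to imitate it.

\section{Multi-Antenna Terminals}

We now allow any $N$ and $\tilde N$. The matrices $\bm E$ and $\bm\Gamma$ need not commute or be ordered. Define
\begin{equation}\label{Cf}
\mathcal C_{\rm HD}(P)\triangleq\max_{\bm K\succeq0,\ \tr\bm K\le P}\ \frac12\log\frac{\det(\bm I+\bm K\bm E^{-1})}{\det(\bm I+\bm K\bm\Gamma^{-1})}.
\end{equation}
This is the secrecy capacity of the multi-antenna wiretap channel with noise covariances $\bm E$ and $\bm\Gamma$ \cite{LS,KW,OH}, although our proof does not use that fact.

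\subsection{Achievable Rates}

\begin{lemma}\label{le:ma}
Every rate below $\mathcal C_{\rm HD}(P)+\tilde{\mathcal C}$ is achievable.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:maach}.
\end{IEEEproof}

Bob sends one jamming stream for each eigenvalue $\lambda_i>1$, and Alice discards the other directions. The powers of the streams do not affect the rate.

\subsection{Commitment Capacity}

\begin{theorem}\label{th:ma}
For any numbers of antennas, $\mathcal C=\mathcal C_{\rm HD}(P)+\tilde{\mathcal C}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ma}.
\end{IEEEproof}

\begin{corollary}
For $P>0$, the HD capacity is zero if and only if $\bm\Delta\succeq2\bm\Gamma$. If the two links have the same parameters and $\tilde P>0$, then $\mathcal C\ge2\,\mathcal C_{\rm HD}(P)$.
\end{corollary}
\begin{IEEEproof}
If $\bm E\succeq\bm\Gamma$, the ratio in \eqref{Cf} is at most one. Otherwise some unit vector $v$ satisfies $v^\top\bm E^{-1}v>v^\top\bm\Gamma^{-1}v$, and $\bm K=Pvv^\top$ gives a positive rate.

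For the second claim, take coordinates in which $\bm E=\bm I$ and $\bm\Gamma=\diag(\lambda_i)$, and put $\bm\Theta=\diag(\min(1,\lambda_i))$. Then
\[
\det(\bm I+\bm K\bm E^{-1})\le\frac{\det(\bm\Theta+\bm K)}{\det\bm\Theta}\le\frac{\det(\bm\Gamma+\bm K)}{\det\bm\Theta}.
\]
The ratio in \eqref{Cf} is thus at most $\det\bm\Gamma/\det\bm\Theta=\prod_i\max(1,\lambda_i)$. Hence $\mathcal C_{\rm HD}(P)\le\tilde{\mathcal C}$.
\end{IEEEproof}

A single direction in which the elasticity is smaller than the noise floor is therefore enough for a positive rate.

\section{Conclusions}

We have determined the commitment capacity of Gaussian unfair noisy channels, with one or several antennas and with an HD or FD receiver. Jamming known only to its emitter supplies both the limiting attacks and a protocol that attains the unlimited-power rate with arbitrarily little power. Our analysis assumes known invertible channel matrices and a vanishing security error. Rank-deficient links, adversarial channel gains and finite block lengths are not covered.

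\appendix

\subsection{Proof of Theorem~\ref{th:ach}}\label{app:ach}

Call an event \emph{rare} if its probability is at most $e^{-cn}$ for large $n$, with $c>0$ independent of the messages and strategies. A sum of $n$ squared norms of independent zero-mean Gaussian vectors with bounded covariances only rarely deviates from its mean by a fixed multiple of $n$. An honest party whose input sequence would exceed its power limit aborts. This is rare and changes each security error by an exponentially small amount, so we ignore it.

Fix $\eta\in(0,\frac14)$ and put $D=nd$. Write $a,b\in\mathbb R^D$ for the stacked vectors. Choose $\beta$ such that $\mathbb E\|a_t\|^2\le\beta$ in all honest runs. Define
\[
\ell=\Big\lceil\frac D2\log\frac{2\pi e(1+3\eta)^2}{\eta^2}\Big\rceil,\qquad
s=\lceil\eta n\rceil,\qquad k=\lceil\ell/s\rceil+2,\qquad L=\lfloor nR\rfloor.
\]
Note that $k$ is bounded in $n$. Let $q(a)=\lfloor a/\eta\rfloor$, taken coordinatewise. All hash functions below are defined on the finite set $\{q(a):\|a\|^2\le2n\beta\}$.

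\emph{Protocol.} To commit to $m\in\{0,1\}^L$, the parties use the $n$ slots and then proceed as follows.
\begin{enumerate}
\item Alice aborts if $\|a\|^2>2n\beta$. Otherwise she sets $q=q(a)$.
\item Bob sends a random $k$-wise independent hash function $g_1$ with $\ell+s$ output bits. Alice returns $g_1(q)$.
\item Bob sends a random 2-universal hash function $g_2$ with $s$ output bits. Alice returns $g_2(q)$.
\item Alice draws a 2-universal hash function $g_3$ with $L$ output bits. She sends $g_3$ and $m\oplus g_3(q)$.
\end{enumerate}
To open, Alice sends $(m,a)$. Bob accepts if $\|a\|^2\le2n\beta$, her three replies agree with $(m,a)$, and
\begin{equation}\label{test}
\|a-b\|^2\le(1+\eta)D+n\tr\bm\Lambda .
\end{equation}

\emph{Soundness.} By (C1) and the choice of $\beta$, both an abort and a violation of \eqref{test} are rare.

\emph{Binding.} By (C2), $b=\mu+Z$, where $\mu$ is determined by Alice's view of the slots and $Z$ has independent $\mathcal N(\bm\Lambda)$ blocks independent of that view. The functions $g_1$ and $g_2$ are independent of $Z$, so her openings are also independent of $Z$.

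Consider an opening for which $u=a-\mu$ satisfies $\|u\|^2\ge(1+4\eta)D$. The event $\|Z\|^2<n\tr\bm\Lambda-\eta D$ is rare. So is the event $2u^\top Z>\eta\|u\|^2$, whose probability is at most $\exp(-\eta^2\|u\|^2/(8\|\bm\Lambda\|))$. Outside these two events,
\[
\|a-b\|^2\ge\big((1-\eta)(1+4\eta)-\eta\big)D+n\tr\bm\Lambda>(1+\eta)D+n\tr\bm\Lambda,
\]
because $\eta<\frac14$. Thus, apart from a rare event, each of her two openings is accepted only if it lies in the ball
\begin{equation}\label{ball}
\|a-\mu\|^2<(1+4\eta)D .
\end{equation}

Every quantization cell that meets this ball lies in the concentric ball of radius $(1+3\eta)\sqrt D$. A ball of radius $\rho\sqrt D$ has volume at most $(2\pi e\rho^2)^{D/2}$, and a cell has volume $\eta^D$. Hence $q(a)$ is confined to a list of at most $2^\ell$ values, which is fixed before $g_1$ is drawn.

The probability that some $k$ distinct list elements have the same value of $g_1$ is at most
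\[
2^{k\ell}\,2^{-(k-1)(\ell+s)}=2^{\ell-(k-1)s}\le2^{-s}.
\]
If this does not happen, fewer than $k$ elements match Alice's first reply, whatever it is. They are fixed before $g_2$ is drawn, and $g_2$ separates them except with probability $k^22^{-s}$. At most one $q$ then matches both replies, and step 4 determines $m$ from it.

\emph{Concealment.} Condition on Bob's view of the slots, including all his randomness. By (C3), $a$ is Gaussian with some mean $\nu$. Let $\mathcal G$ be the event
\[
\sum_t(a_t-\nu_t)^\top\bm\Omega^{-1}(a_t-\nu_t)\ge(1-\eta)D.
\]
Its complement is rare. On $\mathcal G$, the density of $a$ is at most $(2\pi e^{1-\eta})^{-D/2}(\det\bm\Omega)^{-n/2}$. The weights $w(q)=\mathbb P\{q(a)=q,\ \mathcal G,\ \text{no abort}\}$ therefore satisfy $w(q)\le2^{-h}$, where
\[
h=\frac D2\log\frac{2\pi e^{1-\eta}}{\eta^2}+\frac n2\log\det\bm\Omega .
\]

However Bob chooses $g_1$ and $g_2$, the pair $\tau$ of replies in steps 2 and 3 is a function of $q$ with at most $2^{\ell+2s}$ values. Let $w_\tau$ be the total weight of the $q$ that produce $\tau$.

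We use the leftover hash lemma \cite{HILL} in the following form. For nonnegative weights $w(q)$, replacing $g_3(q)$ by an independent uniform string changes the joint measure of $(g_3,g_3(q))$ by at most $(2^L\sum_qw(q)^2)^{1/2}$ in $\ell_1$ norm. Applying this for each $\tau$ and using the Cauchy--Schwarz inequality bounds the total change by
\[
\sum_\tau(2^{L-h}w_\tau)^{1/2}\le2^{(L+\ell+2s-h)/2}.
\]
After this replacement, and also after an abort, Bob's view does not depend on $m$. So his views under two messages are within total variation distance $\mathbb P(\mathcal G^c)+2^{(L+\ell+2s-h)/2}$.

Finally,
\[
h-\ell-2s\ge\frac n2\log\det\bm\Omega-\frac D2\big(\eta\log e+2\log(1+3\eta)\big)-2\eta n-3.
\]
For $R<\frac12\log\det\bm\Omega$ and small enough $\eta$, the distance is exponentially small.

\subsection{Proof of Theorem~\ref{th:conv}}\label{app:conv}

Run the protocol honestly over the two chains, with a uniform message $M$. Regard each slot as a forward use followed by a reverse use. At any stage, use the following notation.
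\begin{itemize}
\item $A$ and $B$ are the views of Alice and Bob. They contain all private randomness from the start, and $A$ contains $M$.
\item $T$ is the noiseless transcript, which belongs to both views.
\item $\mathsf U$ is the list of all $U_t$ and $\tilde U_t$ so far, and $\mathsf V$ is the list of all $V_t$ and $\tilde V_t$ so far.
\end{itemize}

\emph{Step 1: At every stage, $A$ and $(\mathsf V,B)$ are conditionally independent given $(\mathsf U,T)$.}
This holds initially. It is preserved when a variable generated from one side alone is added to the conditioning. This covers every public message, the variable $U_t$ (generated from $A$), and the variable $\tilde U_t$ (generated from $\tilde V_t$, which is first generated from $B$ and added to $\mathsf V$). It is also preserved when one side receives a variable generated from the conditioning alone. This covers $(V_t,y_t)$ and $\tilde y_t$.

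\emph{Step 2: $(\mathsf U,T)$ nearly determines $M$.}
By the definition of a splitting, a dishonest Alice can reproduce the joint law of $(A,\mathsf U,T,B)$ while observing $\mathsf U$. At the end of the commit phase, she draws a fresh view $A'$ from the conditional law of $A$ given $(\mathsf U,T)$. Let $M'$ be the message in $A'$.

By Step 1, $(A',B)$ has the same law as $(A,B)$. By soundness, the honest openings computed from $A$ and from $A'$ are both accepted with probability at least $1-2\epsilon$. Binding then gives $\mathbb P\{M\ne M'\}\le3\epsilon$. Since $M'$ is generated from $(\mathsf U,T)$, Fano's inequality yields
\begin{equation}\label{fano}
H(M\mid\mathsf U,\mathsf V,B)\le H(M\mid\mathsf U,T)\le H(M\mid M')\le1+3\epsilon\log|\mathcal M|.
\end{equation}

\emph{Step 3: $(\mathsf V,B)$ reveals little about $M$.}
A dishonest Bob can reproduce the joint law of $(M,\mathsf V,B)$ while observing $(\mathsf V,B)$. By concealment, this law is within $\epsilon$ of the product of the laws of $M$ and $(\mathsf V,B)$. We can therefore couple $M$ with a uniform $M''$ that is independent of $(\mathsf V,B)$ and satisfies $\mathbb P\{M\ne M''\}\le\epsilon$. Then
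\[
\log|\mathcal M|=H(M''\mid\mathsf V,B)\le H(M\mid\mathsf V,B)+1+\epsilon\log|\mathcal M|.
\]
Together with \eqref{fano}, this gives
\begin{equation}\label{phi}
(1-4\epsilon)\log|\mathcal M|-2\le I(M;\mathsf U\mid\mathsf V,B)\le\Phi\triangleq I(A;\mathsf U\mid\mathsf V,B).
\end{equation}

\emph{Step 4: Growth of $\Phi$.}
Initially $\Phi=0$. A message from Bob is a function of $B$ and leaves $\Phi$ unchanged. A message $f$ from Alice is a function of $A$, so
\[
I(A;\mathsf U\mid\mathsf V,B,f)\le I(A,f;\mathsf U\mid\mathsf V,B)=\Phi.
\]

In a forward use, $y_t$ is generated from $V_t$ alone and can be dropped from the conditioning. In terms of the variables before the use, the new value is
\[
I(A;\mathsf U,U_t\mid\mathsf V,V_t,B)=I(A;\mathsf U\mid\mathsf V,V_t,B)+I(A;U_t\mid\mathsf U,\mathsf V,V_t,B).
\]
The pair $(U_t,V_t)$ depends on the past only through $x_t$, which is a function of $A$. The first term is thus at most $I(A,V_t;\mathsf U\mid\mathsf V,B)=\Phi$. The second is at most $I(A,\mathsf U,\mathsf V,B;U_t\mid V_t)=I(x_t;U_t\mid V_t)$.

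In a reverse use, $\tilde V_t$ is generated from $B$ alone, and $(\tilde U_t,\tilde y_t)$ is generated from $\tilde V_t$ alone. Given $(\mathsf V,\tilde V_t,B)$, the pairs $(A,\mathsf U)$ and $(\tilde y_t,\tilde U_t)$ are therefore independent. The law of the first pair depends only on $(\mathsf V,B)$, and that of the second only on $\tilde V_t$. Hence the new value is
\[
I(A,\tilde y_t;\mathsf U,\tilde U_t\mid\mathsf V,\tilde V_t,B)=\Phi+I(\tilde y_t;\tilde U_t\mid\tilde V_t).
\]
Summing the increments and using \eqref{phi} proves \eqref{conv}.

\subsection{Proof of Lemma~\ref{le:gauss}}\label{app:gauss}

\emph{Forward link.} We may assume $\bm\Theta\prec\bm\Gamma$, since the general case follows by using $(1-\eta)\bm\Theta$ and letting $\eta\to0$. Take
\[
U=x+\mathcal N(\bm\Theta),\qquad V=U+\mathcal N(\bm\Gamma-\bm\Theta),\qquad y=V+\mathcal N(\bm E).
\]
The total noise covariance is $\bm\Delta$. A dishonest Alice selects $\bm\Gamma$ and transmits $U+\mathcal N(\bm E-\bm\Theta)$. A dishonest Bob selects $\bm\Gamma$ and jams his own reception with $\mathcal N(\bm E)$. So this is a splitting.

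Write $I(x_t;U_t\mid V_t)=h(U_t\mid V_t)-h(U_t\mid V_t,x_t)$, where $h$ denotes differential entropy. The last term does not depend on the input law. Let $\bm G$ be the MMSE matrix for estimating $U$ from $V$ when $x$ is Gaussian with covariance $\bm S$. Then
\[
h(U_t\mid V_t)\le h(U_t-\bm GV_t)\le\tfrac12\log\det(2\pi e\,\bm R_t),
\]
where $\bm R_t$ is the second-moment matrix of $U_t-\bm GV_t$. It is an affine, nondecreasing function of $\mathbb E[x_tx_t^\top]$. Since $\log\det$ is concave and increasing, $\frac1n\sum_tI(x_t;U_t\mid V_t)$ is at most its value for the Gaussian input with covariance $\bm S$. That value is $I(x;U)-I(x;V)$, which equals the half-logarithm of the determinant ratio in \eqref{gauss}.

\emph{Reverse link.} If $\tilde P=0$, the honest input is zero. We may then take $\tilde U$ and $\tilde V$ constant, and the contribution is zero.

Otherwise choose an invertible $\bm Q$ such that
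\begin{equation}\label{Q}
\bm Q\tilde{\bm E}\bm Q^\top=\bm I,\qquad \bm Q\tilde{\bm\Gamma}\bm Q^\top=\diag(\lambda_i).
\end{equation}
In the coordinates given by $\bm Q$, split coordinate $i$ as
\[
\tilde V_i=\tilde x_i+\mathcal N(1),\qquad
\tilde U_i=\tilde V_i+\mathcal N([\lambda_i-1]^+),\qquad
\tilde y_i=\tilde U_i+\mathcal N(\min(\lambda_i,1)).
\]
The total variance is $1+\lambda_i$, which corresponds to $\tilde{\bm\Delta}$. A dishonest Bob selects $\tilde{\bm\Gamma}$ and transmits $\tilde V$. A dishonest Alice selects $\tilde{\bm\Gamma}$ and adds noise to obtain $\tilde U$. She can do so because the noise in $\tilde U_i$ has variance $\max(\lambda_i,1)\ge\lambda_i$. For every input law,
\[
I(\tilde y;\tilde U\mid\tilde V)=\sum_i\frac12\log\frac{\lambda_i}{\min(\lambda_i,1)}=\tilde{\mathcal C}.
\]
Theorem~\ref{th:conv} now gives \eqref{gauss}.

\subsection{Proof of Proposition~\ref{pr:power}}\label{app:power}

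\emph{Converse for $P'>P$.} Fix $E''\in(0,E')$. The honest variance $\gamma^2+E''$ is admissible, so we may use the splitting of Appendix~\ref{app:gauss} with $E''$ in place of $E$.

The attacking Alice transmits $x_t+z_t$, where $z_t$ has variance $E''$ and is independent of $x_t$ and the past. The sum $\sum_tx_tz_t$ has mean zero and variance at most $nPE''$. Since $P+E''<P'$, her energy exceeds $nP'$ with probability $o(1)$. She gives up if this is about to happen. This replaces $3\epsilon$ by $3\epsilon+o(1)$ in \eqref{fano}, and the rest of the converse is unchanged. Let $E''\uparrow E'$.

\emph{Achievability.} If $P'-P\ge E$, Corollary~\ref{co:fwd} suffices. Otherwise let $x_t$ have variance $p\in(0,P)$, and put
\[
\rho^2=\frac{p(P'-p)}{P'},\qquad a=\frac x\rho,\qquad \zeta=\frac{\eta\rho^2}{2}.
\]
Use the protocol of Appendix~\ref{app:ach} with $d=1$, and replace \eqref{test} by
\[
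\|x\|^2\le n(p+\zeta),\qquad x^\top y\ge n(p-\zeta).
\]
An honest opening rarely fails this test.

Let $x'$ be what a dishonest Alice actually sent, so that $\|x'\|^2\le nP'$. Given her view, the entries of $y-x'$ are independent zero-mean Gaussians with variances at most $\delta^2$. An opening with $x^\top x'<n(p-2\zeta)$ is therefore rarely accepted. Any other opening that passes the test satisfies
\[
\Big\|x-\frac p{P'}x'\Big\|^2\le n\Big(p+\zeta-\frac{2p}{P'}(p-2\zeta)+\frac{p^2}{P'}\Big)\le n(\rho^2+5\zeta)<n\rho^2(1+4\eta).
\]
This is \eqref{ball} with $\mu=px'/(P'\rho)$, and the remainder of the binding proof uses nothing else about the test.

Concealment holds with
\[
\Omega=\frac{p\gamma^2}{(p+\gamma^2)\rho^2}=\frac{1+p/(P'-p)}{1+p/\gamma^2}.
\]
Letting $p\uparrow P$ gives the stated rate if $P'>P$, and unbounded rates if $P'=P$.

\subsection{Proof of Lemma~\ref{le:ma}}\label{app:maach}

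\emph{Forward link.} Take $\bm K\ne0$ with $\tr\bm K<P$. Write $\bm K=\bm F\bm F^\top$, where $\bm F$ has full column rank. Alice sends $x_t=\bm Fs_t$ with $s_t$ standard Gaussian. Put
\[
\bm\Pi=\bm I+\bm F^\top\bm E^{-1}\bm F,\qquad
a_t=\bm\Pi^{1/2}s_t,\qquad
b_t=\bm\Pi^{-1/2}\bm F^\top\bm E^{-1}y_t .
\]
With $z_t=y_t-x_t$, we get $a_t-b_t=\bm\Pi^{-1/2}(s_t-\bm F^\top\bm E^{-1}z_t)$. Since $\bm\Sigma_t\preceq\bm E+\bm\Gamma$, its covariance is at most $\bm I+\bm\Lambda$, where
\[
\bm\Lambda=\bm\Pi^{-1/2}\bm F^\top\bm E^{-1}\bm\Gamma\bm E^{-1}\bm F\bm\Pi^{-1/2}.
\]
This $\bm\Lambda$ is also the covariance of $b_t$ given a dishonest Alice's view.

Given a dishonest Bob's view, $s_t$ has covariance $(\bm I+\bm F^\top\bm\Gamma^{-1}\bm F)^{-1}$. Hence
\[
\det\bm\Omega=\frac{\det(\bm I+\bm F^\top\bm E^{-1}\bm F)}{\det(\bm I+\bm F^\top\bm\Gamma^{-1}\bm F)}
=\frac{\det(\bm I+\bm K\bm E^{-1})}{\det(\bm I+\bm K\bm\Gamma^{-1})}.
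\]

\emph{Reverse link.} Let $\tilde P>0$ and work in the coordinates \eqref{Q}. In each coordinate with $\lambda_i>1$, Bob jams independently with variance $p$, where $p>0$ is small enough for his power limit. He is silent in the other coordinates. For $\lambda_i>1$, put
\[
a_{t,i}=\tilde y_{t,i},\qquad b_{t,i}=(1+\lambda_i/p)\,\tilde x_{t,i}.
\]
In an honest run the noise covariance is at most $\diag(1+\lambda_i)$, so (C1) holds with $\bm\Lambda=\diag(\lambda_i+\lambda_i^2/p)$. At the noise level $\tilde{\bm\Gamma}$ the coordinates are independent. The calculation of Corollary~\ref{co:rev} then gives (C2), and it gives (C3) with $\bm\Omega=\diag(\lambda_i)_{\lambda_i>1}$.

Stack the two links as in the proof of Theorem~\ref{th:sa}, omitting a link that contributes nothing. Apply Theorem~\ref{th:ach} and let $\bm K$ approach a maximizer of \eqref{Cf}.

\subsection{Proof of Theorem~\ref{th:ma}}\label{app:ma}

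By Lemma~\ref{le:ma}, only the converse remains. Fix an $\epsilon$-secure protocol and $\eta>0$. For the honest run in Lemma~\ref{le:gauss}, put
\[
\bm S=\frac1n\sum_t\mathbb E[x_tx_t^\top]+\eta\bm I .
\]
Then $\bm S\succ0$ and $\tr\bm S\le P+N\eta$. Choose an invertible $\bm W$ with
\[
\bm W^\top(\bm S^{-1}+\bm\Gamma^{-1})\bm W=\bm I,\qquad
\bm W^\top(\bm S^{-1}+\bm E^{-1})\bm W=\diag(\alpha_i),
\]
and define $\bm\Theta$ by
\[
\bm W^\top(\bm S^{-1}+\bm\Theta^{-1})\bm W=\diag(\max(\alpha_i,1)).
\]
Then $\bm\Theta^{-1}$ dominates both $\bm E^{-1}$ and $\bm\Gamma^{-1}$, so Lemma~\ref{le:gauss} applies. The determinant ratio in \eqref{gauss} equals $\prod_{\alpha_i>1}\alpha_i$.

We show that this value is attained by a covariance $\bm K\preceq\bm S$ in the ratio of \eqref{Cf}. If no $\alpha_i$ exceeds one, take $\bm K=0$. Otherwise let $\bm W_+$ consist of the columns of $\bm W$ with $\alpha_i>1$, and set
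\[
\bm K=\bm W_+(\bm W_+^\top\bm S^{-1}\bm W_+)^{-1}\bm W_+^\top .
\]
The matrix $\bm S^{-1/2}\bm K\bm S^{-1/2}$ is an orthogonal projection, so $\bm K\preceq\bm S$. For any $\bm\Xi\succ0$,
\[
\det(\bm I+\bm K\bm\Xi^{-1})=\frac{\det\big(\bm W_+^\top(\bm S^{-1}+\bm\Xi^{-1})\bm W_+\big)}{\det(\bm W_+^\top\bm S^{-1}\bm W_+)} .
\]
Taking $\bm\Xi=\bm E$ and $\bm\Xi=\bm\Gamma$ shows that the ratio in \eqref{Cf} is $\prod_{\alpha_i>1}\alpha_i$. Therefore
\[
(1-4\epsilon)\log|\mathcal M|\le2+n\,\mathcal C_{\rm HD}(P+N\eta)+n\tilde{\mathcal C}.
\]
The function $\mathcal C_{\rm HD}$ is continuous. Let $\eta\to0$, divide by $n$, and let $n\to\infty$ and $\epsilon\to0$ to complete the proof.

\end{document}
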